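# Arbitrary vortex production and sustained Kolmogorov spectra in Bose–Einstein condensates stirred by a single obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rigorous results are obtained for trapped quasi-two-dimensional Bose–Einstein condensates in the Gross–Pitaevskii formalism. They cover both dipolar gases and mass-imbalanced binary mixtures. The stirrer is one Gaussian obstacle of any fixed width, with modulated amplitude, moving rapidly on a fixed orbit arbitrarily close to a circle. (i) The obstacle can bring the condensate arbitrarily close to any state, in any prescribed time and in norms stronger than the energy norm. It can therefore produce any finite vortex–antivortex pattern, independently in the two species of a mixture. (ii) It can produce a $k^{-5/3}$ incompressible kinetic energy spectrum over any number of decades, with any accuracy, and maintain it for any length of time. The same holds for every other exponent. The sustained states are pinned vortex arrays, so even a wide and permanent Kolmogorov range does not establish a cascade.

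## 1 Introduction

Turbulence in Bose–Einstein condensates (BECs) is commonly diagnosed by comparing the incompressible kinetic energy spectrum with Kolmogorov's $k^{-5/3}$ law [1]. Theory and experiments are reviewed in Ref. [2], which also warns that a power law alone is insufficient evidence for a cascade.

Tomio, da Silva, Sabari and Kumar [3] simulated the Gross–Pitaevskii (GP) equation for an elliptically perturbed binary mixture and for a dipolar gas stirred by a circularly moving Gaussian obstacle. In both they found vortex production and an approximate Kolmogorov range, limited in width and duration. An obstacle with vibrating amplitude was studied in Ref. [4], and a recent continuation reports a range of about one decade [5]. Kolmogorov ranges have also been simulated with forcing and dissipation [6]. Analytically, the exponent has been related to suitably clustered vortex positions [7,8], and vortices have been placed on demand with several independently moved beams [9]. These works do not determine which states one stirrer can produce, or how wide and long-lived its Kolmogorov range can be.

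The first of these questions belongs to control theory. Small-time approximate controllability in $L^2$ is known for linear and logarithmic Schrödinger equations [10,11]. For the cubic equation, phase control was established in Ref. [12]. Nersesyan [13] recently proved approximate controllability in $H^s(\mathbb T^d)$, $s>d/2$, with $2d+1$ controls, between *nowhere vanishing* states. He removed this restriction in one dimension [14]; see Ref. [15] for related results on tori. In two dimensions the restriction excludes vortices, since they are zeros that survive small perturbations.

The present work answers both questions for the trapped models of Ref. [3], with a single modulated amplitude. Section 2 shows that every state can be approached, including those with vortices. Section 3 constructs vortex states with a prescribed spectrum and shows that the obstacle can hold them. All results are analytical.

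## 2 Vortex production in binary and dipolar BECs under an amplitude-modulated obstacle

We use the dimensionless formalism of Ref. [3], with $\boldsymbol\rho=(x,y)=\rho(\cos\theta,\sin\theta)$ and $\beta_i=m_1/m_i$. There are one or two components, each normalized to one, obeying

$$
{\rm i}\partial_t\psi_i=\Big[-\frac{\beta_i}{2}\nabla^2+V_\epsilon+A(t)\,G_{\vartheta(t)}+N_i[\psi]\Big]\psi_i,
\qquad N_i[\psi]=\sum_j \hat g_{ij}|\psi_j|^2 . \tag{1}
$$

The trap is $V_\epsilon=\frac12\rho^2[1+\epsilon\cos(2\theta+2\nu_Et)]$, with arbitrary fixed $\epsilon$ and $\nu_E$.

Each $\hat g_{ij}$ is a Fourier multiplier with a real, even, bounded symbol. Contact interactions have constant symbols. The quasi-2D dipolar interaction adds a multiple of $2-3\sqrt\pi\,q\,e^{q^2}{\rm erfc}(q)$, where $q=k/\sqrt{2\lambda}$ and $\lambda$ is the trap aspect ratio. This expression lies between $-1$ and $2$. No condition is placed on the signs or sizes of the couplings.

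The obstacle and its orbit are

$$
G_\vartheta(\boldsymbol\rho)=\exp\Big(-\frac{|\boldsymbol\rho-\mathbf r(\vartheta)|^2}{2\sigma^2}\Big),\qquad
\mathbf r(\vartheta)=r_0\,e^{\eta\cos2\vartheta}(\cos\vartheta,\sin\vartheta). \tag{2}
$$

Here $\sigma>0$, $r_0>0$ and $\eta\ne0$ are arbitrary and fixed. The circle of Ref. [3] corresponds to $\eta=0$. Both species feel the same obstacle.

A *protocol* on $[0,T]$ means $\vartheta(t)=\vartheta_0+\nu t$ and $A(t)=\mathcal A(t,\vartheta(t))$. The modulation $\mathcal A$ is smooth, real, $2\pi$-periodic in $\vartheta$, and zero for $t$ near $0$ and $T$.

A *state* has normalized components in the Schwartz space $\mathcal S$. Distances are measured in the spaces $\Sigma^s$, with

$$
\|f\|_s^2=\sum_{a+b+c+d\le s}\|x^ay^b\partial_x^c\partial_y^df\|_{L^2}^2 .
$$

The energy norm is $s=1$, and $s=3$ controls the $C^1$ norm.

**Theorem 1.** *Consider Eq. (1) for one species, or for two with $m_1\neq m_2$. Let $\psi(0)$ and $\varphi$ be any states, let $T,\delta>0$, and let $s\ge2$ be an integer. There is a modulation $\mathcal A$ such that, for every sufficiently large $\nu$, the solution exists on $[0,T]$ and*

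$$
\min_{\gamma\in\mathbb R}\|\psi_i(T)-e^{{\rm i}\gamma}\varphi_i\|_s<\delta\quad\text{for each } i .
$$

For example, put $z=x+{\rm i}y$ and take $\varphi_i\propto e^{-\rho^2/2}\prod_j(z-z_j)\prod_l(\bar z-\bar z'_l)$, with distinct points. Nondegenerate zeros are stable in $C^1$. Thus any finite pattern of vortices and antivortices can be produced with any positional accuracy, with no other zeros in a prescribed disc.

The mass condition cannot be dropped in general. If $m_1=m_2$ and $\hat g_{11}+\hat g_{12}=\hat g_{21}+\hat g_{22}$, then the relation $\psi_1=\psi_2$ is preserved by every common potential.

To prove the theorem, we first show that the obstacle can make Eq. (1) imitate a linear Schrödinger evolution, and then steer the linear equation.

Let $\mathcal V$ be the class of real potentials that are smooth in space, whose spatial derivatives of all orders $n\geq 0$ are piecewise continuous in time, and that satisfy

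$$
|\partial^nV|\le C_n(1+\rho)^{\max(2-n,0)}\quad\text{on }[0,T].
$$

We use Hamiltonians

$$
H=-\tfrac{\beta}{2}\nabla^2+V-{\rm i}\big(\mathbf b\cdot\nabla+\tfrac12\nabla\cdot\mathbf b\big),\qquad V\in\mathcal V,\quad \mathbf b=\beta\nabla\chi, \tag{3}
$$

where $\chi(\boldsymbol\rho,t)$ is real, smooth and bounded with all its derivatives. For $\mathbf b=0$, such a Hamiltonian has a unitary propagator $\mathcal U(t,t')$ preserving $\mathcal S$ [16]. The general case follows by a gauge transformation.

The commutator of $H$ with a monomial $x^ay^b\partial_x^c\partial_y^d$ of degree at most $s$ is a sum of such monomials with bounded coefficients. Gronwall's inequality therefore gives

$$
\|\mathcal U(t,t')f\|_s\le e^{C|t-t'|}\|f\|_s . \tag{4}
$$

The constant involves only the bounds on $V$, $\mathbf b$ and their *spatial* derivatives.

For $s\ge2$, the Sobolev space $H^s(\mathbb R^2)$ is an algebra on which $\hat g_{ij}$ is bounded. Hence $F(\psi)=(N_i[\psi]\psi_i)_i$ is Lipschitz on bounded sets of $\Sigma^s$, and the usual product estimates give $\|F(\psi)\|_s\le C_s\|\psi\|_2^2\|\psi\|_s$. Solutions therefore continue, and remain in $\mathcal S$, as long as their $\Sigma^2$ norm stays bounded.

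**Lemma 1 (averaging).** *Let $H_i^n$ and $H_i$ have the form (3), with spatial bounds independent of $n$. Suppose that $\int_0^t(V_i^n-V_i)\,dt'$ and $\int_0^t(\mathbf b_i^n-\mathbf b_i)\,dt'$ tend to zero with all spatial derivatives, uniformly on compact subsets of $\mathbb R^2\times[0,T]$. Let $\psi\in C([0,T];\Sigma^s)$ solve ${\rm i}\partial_t\psi_i=(H_i+N_i[\psi])\psi_i$. Then, for large $n$, the solution $\psi^n$ with Hamiltonians $H_i^n$ and the same initial data exists on $[0,T]$, and $\psi^n\to\psi$ in $C([0,T];\Sigma^s)$.*

*Proof.* Omit the species index. Put $D_n(\tau)=\int_0^\tau(H^n-H)\,dt'$ and $f(\tau)=\mathcal U(\tau,t')f$, with $f\in\mathcal S$. Duhamel's formula and an integration by parts give

$$
(\mathcal U-\mathcal U^n)(t,t')f={\rm i}\Big[\mathcal U^n(t,\tau)D_nf(\tau)\Big]_{t'}^{t}
+\int_{t'}^t\mathcal U^n(t,\tau)(H^nD_n-D_nH)f(\tau)\,d\tau .
$$

The functions $f(\tau)$ and $Hf(\tau)$ range over a bounded subset of $\mathcal S$. On such a set $D_n\to0$ uniformly in every $\Sigma^r$, because its coefficients vanish locally in the limit and have uniform polynomial bounds. By (4), the right side tends to zero in $\Sigma^s$, uniformly in $t,t'$. Density and (4) extend this to uniform convergence for $f$ in compact subsets of $\Sigma^s$.

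Apply this to $\psi(0)$ and to the compact set $\{F(\psi(\tau))\}$. As long as $\|\psi^n-\psi\|_s\le1$,

$$
\|\psi^n(t)-\psi(t)\|_s\le o(1)+C\int_0^t\|\psi^n-\psi\|_s\,d\tau .
$$

Gronwall's inequality and continuation finish the proof. ∎

In particular, Lemma 1 allows any term in $\mathcal V$ to be replaced by one in $C_c^\infty(\mathbb R^2\times(0,T))$. It suffices to multiply by a smooth cutoff in $\boldsymbol\rho/n$, and to cut off and mollify in time.

A rapidly scanned beam acts through its time average, as in experiments on painted potentials [17]. The next lemma shows that the single curve (2) suffices to paint the whole plane at any resolution.

**Lemma 2.** *If $\eta\neq0$, the real span of the functions $G_\vartheta$ is dense in the real Schwartz space.*

*Proof.* By the Hahn–Banach theorem, it suffices to show that a tempered distribution $\Lambda$ annihilating every $G_\vartheta$ is zero. The convolution of $\Lambda$ with $e^{-\rho^2/2\sigma^2}$ extends to an entire function $J(z_+,z_-)$ of the two variables $z_\pm=x\pm{\rm i}y$. With $w=e^{{\rm i}\vartheta}$, the orbit is

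$$
z_\pm(w)=r_0\,w^{\pm1}\exp[\eta(w^2+w^{-2})/2].
$$

The holomorphic function $J(z_+(w),z_-(w))$ vanishes for $|w|=1$, and hence for all $w\ne0$.

The function $z_+(w)$ has an essential singularity at infinity and omits the value zero. By Picard's great theorem, it takes each value $c\neq0$ along a sequence $w_n\to\infty$. Then $J(c,\cdot)$ vanishes at the nonzero points $z_-(w_n)=c/w_n^2$, which tend to zero. Thus $J(c,\cdot)\equiv0$ for every $c\ne0$, and $J\equiv0$. The Fourier transform of a Gaussian has no zeros, so $\Lambda=0$. ∎

The following proposition uses two further known ideas. The mean field is compensated by an external potential, as in the controlling-potential method [18]. A rapidly varying phase generates its squared gradient as an effective potential, as in Kapitza averaging and Ref. [12]. Since this effective potential is inversely proportional to the mass, it distinguishes the species.

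**Proposition 1 (tracking).** *Assume one species, or $m_1\ne m_2$. Let $\Phi_i$ solve*

$$
{\rm i}\partial_t\Phi_i=\big(-\tfrac{\beta_i}{2}\nabla^2+U_i\big)\Phi_i,\qquad \Phi_i(0)=\psi_i(0)\in\mathcal S,
$$

*with arbitrary $U_i\in\mathcal V$. For every $\delta>0$ there is a modulation such that, for all large $\nu$, the solution of (1) satisfies*

$$
\sup_{0\le t\le T}\big\|e^{-{\rm i}[\chi+\gamma_i(t)]}\psi_i(t)-\Phi_i(t)\big\|_s<\delta . \tag{5}
$$

*The phases $\gamma_i$ depend only on time. The smooth real function $\chi(\boldsymbol\rho,t)$ obeys $|\chi|<\delta$ and vanishes for $t$ near $0$ and $T$. For one species, $\chi=0$.*

*Proof.* We make finitely many successive approximations, each with an arbitrarily small error.

*Step 1: interactions.* The real function $N_i[\Phi]$ is continuous in time with values in every $H^r$. Thus $V_i=U_i-N_i[\Phi]$ belongs to $\mathcal V$. The function $\Phi$ solves the nonlinear equation exactly when species $i$ has total external potential $V_i$. For one species, go to Step 3 with $V_c=V_1$.

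*Step 2: a common potential.* Since $\beta_1\ne\beta_2$, we can write

$$
V_i=V+\tfrac14\beta_iY,\qquad Y=\frac{4(V_1-V_2)}{\beta_1-\beta_2},\qquad V\in\mathcal V .
$$

By Lemma 1 we may replace $Y$ by a function in $C_c^\infty(\mathbb R^2\times(0,T))$. Choose $Y_0>\sup|Y|$, and choose $\zeta\in C_c^\infty(0,T)$ equal to one on the time support of $Y$. Define

$$
h=\zeta(t)\sqrt{Y_0+Y},\qquad \chi=K^{-1}h\sin(Kx-\omega t),
$$

so that $h^2=Y+Y_0\zeta^2$.

Apply the common potential $V_c=V-\partial_t\chi\in\mathcal V$, and write $\psi_i=e^{{\rm i}\chi}\tilde\psi_i$. The densities are unchanged by this substitution, and

$$
{\rm i}\partial_t\tilde\psi_i=\Big[\frac{\beta_i}{2}(-{\rm i}\nabla+\nabla\chi)^2+V+N_i[\tilde\psi]\Big]\tilde\psi_i .
$$

At fixed $K$, the coefficients have spatial bounds independent of $\omega$. As $\omega\to\infty$, the first-order term averages to zero in the sense of Lemma 1. The scalar potential averages to

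$$
V+\frac{\beta_i}{4}\Big(Y+Y_0\zeta(t)^2+\frac{|\nabla h|^2}{K^2}\Big).
$$

The term $Y_0\zeta^2$ only produces the phases $\gamma_i(t)$. First choose $K$ so large that $|\chi|<\delta$ and, by Lemma 1, the last term has negligible effect. Then choose $\omega$ large and apply Lemma 1 again. This gives (5) for the potential $V_c$.

*Step 3: the obstacle.* By Lemma 1, replace $V_c-V_\epsilon$ by a function in $C_c^\infty(\mathbb R^2\times(0,T))$. By Lemma 2 and a partition of unity in time, this function is a limit in $\mathcal S$, uniformly in $t$, of finite sums $\sum_jc_j(t)G_{\vartheta_j}$ with $c_j\in C_c^\infty(0,T)$. Replacing each $G_{\vartheta_j}$ by a narrow smooth angular average gives approximants

$$
\overline V(t)=\frac1{2\pi}\int_0^{2\pi}\mathcal A(t,\vartheta)G_\vartheta\,d\vartheta .
$$

Fix one that is accurate enough for Lemma 1.

The function $\mathcal A(t,\vartheta)G_\vartheta-\overline V(t)$ has zero angular mean. Its time integral along $\vartheta=\vartheta_0+\nu t$ is therefore $O(1/\nu)$ in $\mathcal S$, by integration by parts. So Lemma 1 applies as $\nu\to\infty$. Multiplication by the already fixed factor $e^{-{\rm i}\chi}$ is bounded on $\Sigma^s$, and (5) follows. ∎

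It remains to steer the linear equation. We use a two-mode version of the inverse Radon formula of quantum tomography, which is closely related to the Hamiltonian engineering of Guo and Peano [19]. The duration is then shortened by the scaling transformation of Ref. [20]. Dilations were used for this purpose in Ref. [21].

**Lemma 3.** *Given normalized $f_0,f_1\in\mathcal S$ and $\beta,T,\delta>0$, there is $U\in\mathcal V$ such that $-\frac\beta2\nabla^2+U$ carries $f_0$ in time $T$ to within $\delta$ of $f_1$ in $\Sigma^s$, up to a constant phase.*

*Proof.* Rescale time so that $\beta=1$. After a change of phase, $f_1=f_0\cos\gamma+f_\perp\sin\gamma$, with $f_\perp\in\mathcal S$ normalized and orthogonal to $f_0$. Then $f_1=e^{-{\rm i}B}f_0$, where

$$
B={\rm i}\gamma\big(|f_\perp\rangle\langle f_0|-|f_0\rangle\langle f_\perp|\big).
$$

Consider the oscillator with potential $Q=\frac12(x_1^2+2x_2^2)$, where $(x_1,x_2)=(x,y)$. It has frequencies $\mu=(1,\sqrt2)$ and number operators $n_1,n_2$. For $\alpha$ on the two-torus, let $O_\alpha=e^{-{\rm i}(\alpha_1n_1+\alpha_2n_2)}$. These operators commute with the oscillator Hamiltonian, so they are uniformly bounded and strongly continuous on $\Sigma^s$. They satisfy

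$$
O_\alpha^\dagger x_jO_\alpha=x_j\cos\alpha_j+(p_j/\mu_j)\sin\alpha_j .
$$

Since $B$ is Hermitian with a Schwartz kernel, it has a Weyl representation

$$
B=\int b(\xi,\xi')\,e^{{\rm i}\sum_j(\xi_jx_j+\xi_j'p_j/\mu_j)}\,d^2\xi\,d^2\xi',
$$

with $b\in\mathcal S(\mathbb R^4)$ and $b(-\xi,-\xi')=\overline{b(\xi,\xi')}$. Substitute $(\xi_j,\xi_j')=q_j(\cos\alpha_j,\sin\alpha_j)$ with $q_j\in\mathbb R$, which covers each plane twice. This gives

$$
B=\int\frac{d^2\alpha}{4\pi^2}\,O_\alpha^\dagger P_\alpha O_\alpha,\qquad
P_\alpha(\boldsymbol\rho)=\pi^2\int|q_1q_2|\,b\;e^{{\rm i}\mathbf q\cdot\boldsymbol\rho}\,d^2q . \tag{6}
$$

The function $P_\alpha$ is real, smooth in $(\alpha,\boldsymbol\rho)$, and bounded with all its derivatives.

Apply $U_0=Q+\tau^{-1}P_{\mu t}$ for $0\le t\le\tau$, and call the solution $\Phi_0$. In the interaction picture, with $u=t/\tau$, it obeys

$$
{\rm i}\partial_ug=B_\tau(u)g,\qquad B_\tau(u)=\big(O_\alpha^\dagger P_\alpha O_\alpha\big)_{\alpha=\mu\tau u}.
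$$

The operators $B_\tau(u)$ are uniformly bounded on $\Sigma^s$. The line $\alpha=\mu t$ is equidistributed on the torus. By (6), for each $f\in\Sigma^s$ we therefore have $\int_0^u(B_\tau-B)f\,du'\to0$ in $\Sigma^s$ as $\tau\to\infty$, uniformly for $u\in[0,1]$.

Approximation by step functions allows $f$ to be replaced by $e^{-{\rm i}u'B}f_0$. Gronwall's inequality then gives $g(1)\to f_1$. Take $\tau=2\pi n$ along a sequence for which the distance from $n\sqrt2$ to the integers tends to zero. Then $O_{\mu\tau}\to1$ strongly, so $\Phi_0(\tau)\to f_1$ up to phases.

Fix a sufficiently large $\tau$ in this sequence. Choose a smooth $l(t)>0$, equal to one near $0$ and $T$, such that $t_*(t)=\int_0^tl^{-2}dt'$ reaches $\tau$ at $t=T$. Direct substitution shows that

$$
\Phi=\frac1l\,e^{{\rm i}\dot l\rho^2/2l}\,\Phi_0(\boldsymbol\rho/l,t_*)
$$

solves the equation with $U=l^{-2}U_0(\boldsymbol\rho/l,t_*)-\ddot l\rho^2/2l\in\mathcal V$. It has the same initial and final values as $\Phi_0$. ∎

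*Proof of Theorem 1.* Apply Lemma 3 to each species, and then Proposition 1, recalling that $\chi$ vanishes at $t=T$. ∎

## 3 Kolmogorov spectrum sustained by the moving obstacle

Following Refs. [1,3,8], let $\mathbf u[\psi]={\rm Im}(\bar\psi\nabla\psi)/|\psi|$ be the density-weighted velocity of one component, set to zero where $\psi=0$. Omitting the constant mass factor, its incompressible spectrum is

$$
E^{nc}(k)=\frac k2\int_0^{2\pi}|\Pi_{\mathbf k}\hat{\mathbf u}(\mathbf k)|^2\,d\theta_k . \tag{7}
$$

Here $\Pi_{\mathbf k}$ projects perpendicularly to $\mathbf k$, and the Fourier transform is unitary.

We want the power law to come from the vortex positions and not from a specially shaped density. We therefore fix a flat-topped envelope $\bar a(\rho)$. It is smooth, positive, normalized, constant for $\rho\le\rho_0$, and proportional to $e^{-\rho^2/2}$ at large $\rho$.

**Theorem 2.** *Consider Eq. (1) for one species, or for two with $m_1\ne m_2$. Let $W>1$ and $0<\delta<1$, and let $S$ be a smooth positive function on $[1,W]$. There is $k_*$ such that, for every $k_1\ge k_*$, every initial state and all $0<T<T'<\infty$, some protocol on $[0,T']$ gives the following for each species and every $t\in[T,T']$.*

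*(a) With a constant $C_0>0$ independent of $k$ and $t$,*

$$
\Big|\frac{E_i^{nc}(k,t)}{C_0\,S(k/k_1)}-1\Big|<\delta\qquad\text{for all } k_1\le k\le Wk_1 .
$$

*(b) This window contains more than a fraction $1-\delta$ of the incompressible kinetic energy.*

*(c) The modulus $|\psi_i|$ is within $\delta$ of $\bar a$ in $L^2$. Its zeros in $\rho\le\rho_0$ are singly quantized vortices and antivortices, whose numbers stay constant.*

*The conclusions hold for all $t\ge T$ if a new protocol, with a new value of $\nu$, is allowed on each unit time interval.*

The choice $S(q)=q^{-5/3}$, $W=10^D$ gives $D$ decades of Kolmogorov scaling at every instant, with no time averaging. Another choice of $S$ gives a $k^{-5/3}$ range followed by a $k^{-3}$ range, the shape reported in Ref. [3].

We first construct vortex states that can be held. For distinct points $z_j$ and charges $\kappa_j=\pm1$, let

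$$
R(z)=\prod_j(z-z_j)^{\kappa_j},\qquad\text{and assume } R(z)=z+O(1/z)\text{ at infinity}.
$$

Let $a$ be smooth, positive and locally a function of $|R|$ away from the $z_j$. Require $a\propto|R|^{\kappa_j}$ near $z_j$ and $a\propto e^{-|R|^2/2}$ at large $\rho$. We call the normalized function

$$
\varphi=a\,R/|R|=a\,e^{{\rm i}\Theta} \tag{8}
$$

a *streamline state*, since its density is constant along its streamlines.

**Proposition 2 (holding).** *Let $\varphi_i$ be streamline states and $\delta>0$. From any initial state, one can achieve*

$$
\|e^{-{\rm i}[\chi+\gamma_i(t)]}\psi_i(t)-\varphi_i\|_4<\delta,\qquad|\chi|<\delta ,
$$

*on $[T,T']$ with one protocol, or on $[T,\infty)$ with successive protocols.*

*Proof.* Near $z_j$, the state (8) is a multiple of $R$ or of $1/\bar R$. It is therefore smooth and harmonic there, with a nondegenerate zero of winding number $\kappa_j$.

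Elsewhere $\Theta$ is harmonic and $\nabla|R|\cdot\nabla\Theta=0$, by the Cauchy–Riemann equations. Hence

$$
{\rm Im}\,(\nabla^2\varphi/\varphi)=\nabla^2\Theta+2\nabla a\cdot\nabla\Theta/a=0 .
$$

At large $\rho$, we have $\nabla^2\varphi/\varphi=|R'|^2(|R|^2-2-|R|^{-2})$. It follows that $\varphi\in\mathcal S$ and

$$
H_*\varphi=0,\qquad H_*=\tfrac12(-\nabla^2+\rho^2+Z),
$$

where $Z$ is real, smooth and bounded with all its derivatives.

As for the harmonic oscillator, the norm $\|(H_*+{\rm i})^2f\|_{L^2}$ is equivalent to $\|f\|_4$. The evolution generated by $\beta_iH_*$ preserves this norm and fixes $\varphi$. It therefore preserves the distance to $\varphi$.

For finite $T'$, use the potential of Lemma 3 up to time $T$, and the potential of $\beta_iH_*$ afterwards. Apply Proposition 1 once on $[0,T']$.

For an infinite duration, first apply Theorem 1. On each interval $[T+n-1,T+n]$, apply Proposition 1 to the linear evolution under $\beta_iH_*$ of the actual state $\psi_i(T+n-1)$. Allow an error $2^{-n}\delta'$ in the conserved norm. Since $\chi=0$ at the junctions, these errors add up to at most $\delta'$, which is arbitrary. ∎

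Any finite vortex pattern in a given disc can be held in this way. The condition on $R$ reads $\sum\kappa_j=1$ and $\sum\kappa_jz_j=0$, and it can be met by adding vortices outside that disc.

**Lemma 4.** *Let $\mathbf v=v(\rho)\mathbf e_\theta\in L^2$ be nonzero and vanish for $\rho>\rho_0/2$. There are streamline states $\varphi_n$ and constants $\Lambda_n>0$ such that $\mathbf u[\varphi_n]/\Lambda_n\to\mathbf v$ in $L^1\cap L^2$ and $|\varphi_n|\to\bar a$ in $L^2$.*

*Proof.* Approximate $\rho v(\rho)$ by step functions with rational values that vanish near the origin, and clear denominators. It then suffices to treat

$$
\mathbf v=\frac{\mathbf e_\theta}{\rho}\sum_{l:\,r_l<\rho}c_l ,\qquad 0<r_1<\dots<r_L\le\rho_0/2,
$$

with nonzero integers $c_l$ whose sum is zero. For large integers $M$, define

$$
R(z)=z\prod_{l=1}^L\big(z^{M|c_l|}-r_l^{M|c_l|}\big)^{{\rm sgn}\,c_l}. \tag{9}
$$

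This places one vortex at the center, and a regular polygon of vortices or antivortices on each circle $\rho=r_l$. Since $\sum c_l=0$, we have $R=z+O(1/z)$. Also $R/z\to1$ uniformly on $\rho\ge2\rho_0/3$ as $M\to\infty$.

We need a uniform bound on the velocity. A polygon with $m$ vertices and radius $r$ contributes $\pm mz^{m-1}/(z^m-r^m)$ to $R'/R$. Write $z=z_je^w$, where $z_j$ is its nearest vertex and $|{\rm Im}\,w|\le\pi/m$. The function $\ell(w)=(1-e^{-w})^{-1}-w^{-1}$ is bounded on $|{\rm Im}\,w|\le\pi$, and

$$
\frac{mz^{m-1}}{z^m-r^m}-\frac1{z-z_j}=\frac{m\,\ell(mw)-\ell(w)}{z}.
$$

This is $O(m)$ for $\rho\ge r/2$. For $\rho<r/2$, both terms on the left are bounded. The circles are a fixed distance apart, so

$$
\frac{R'}{R}=\frac{\kappa_j}{z-z_j}+O(M) \tag{10}
$$

everywhere, where $z_j$ is now the nearest of all the vortices.

Put $F_j=R^{\kappa_j}/(R^{\kappa_j})'(z_j)$ and $d=d_0/M$, with $d_0$ small and independent of $M$. The discs $|z-z_j|\le d$ are disjoint, and integrating (10) gives $\frac12\le|F_j|/|z-z_j|\le2$ on them. Let $f_c(u)$ be smooth and nondecreasing, equal to $u$ for $u\le\frac12$ and to $1$ for $u\ge1$. Define

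$$
a=\begin{cases}
\bar a(0)\,f_c(4|F_j|/d), & |z-z_j|\le d,\\
\bar a(|R|), & \rho\ge3\rho_0/4,\\
\bar a(0), & \text{elsewhere}.
\end{cases}
$$

For large $M$ the pieces agree near their boundaries. They define a streamline state, up to normalization.

In each core, $a\le CM|z-z_j|$. Since $|\mathbf u|=a|R'/R|$, Eq. (10) shows that both $a$ and $|\mathbf u|/M$ are bounded by $Ce^{-\rho^2/8}$, uniformly in $M$. Away from the origin and the circles,

$$
a\to\bar a,\qquad \frac{R'}{MR}\to\frac1z\sum_{l:\,r_l<\rho}c_l .
$$

Hence $\mathbf u/M\to\bar a(0)\mathbf v$ almost everywhere. Dominated convergence proves both limits, and shows that the normalization factor tends to one. ∎

*Proof of Theorem 2.* For a field $\mathbf u$, the strict inequalities (a) and (b) are stable under small perturbations in $L^1\cap L^2$. Indeed, the $L^1$ norm controls $\sup|\hat{\mathbf u}|$, and the $L^2$ norm controls the energies. The inequalities are also unaffected by adding a gradient, or by multiplying $\mathbf u$ by a positive constant and adjusting $C_0$.

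Choose a real $h\in C_c^\infty(0,\infty)$ with $\pi kh(k)^2=S(k)$ on $[1,W]$. Cut it off so close to this interval that less than a fraction $\delta$ of $\int kh^2\,dk$ lies outside. Then $\hat{\mathbf w}={\rm i}h(k)\mathbf e_{\theta_k}$ defines a real, axisymmetric, azimuthal Schwartz field. Its spectrum is $\pi kh^2$, so it satisfies (a) and (b) with $k_1=1$.

The same is true of its truncation $\mathbf w_*$ to a sufficiently large disc $\rho\le L_*$. Set $k_*=2L_*/\rho_0$. For $k_1\ge k_*$, the field $\mathbf w_*(k_1\boldsymbol\rho)$ is supported in $\rho\le\rho_0/2$ and satisfies (a) and (b). Lemma 4 now gives a streamline state $\varphi$ satisfying (a), (b) and (c).

Apply Proposition 2 with $\varphi_i=\varphi$ and a tolerance $\delta'$. Write $\tilde\psi=e^{-{\rm i}(\chi+\gamma_i)}\psi_i$. Then

$$
\mathbf u[\psi_i]=\mathbf u[\tilde\psi]+\nabla(\chi|\tilde\psi|)-\chi\nabla|\tilde\psi| .
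$$

The gradient does not contribute to (7). The last term is $O(\delta')$ in $L^1\cap L^2$, because $\|f\|_4$ controls $\nabla f$ in both norms. For the first term,

$$
|\mathbf u[\tilde\psi]-\mathbf u[\varphi]|\le|\nabla(\tilde\psi-\varphi)|+\Big|\frac{\tilde\psi}{|\tilde\psi|}-\frac{\varphi}{|\varphi|}\Big|\,|\nabla\varphi|
\le|\nabla(\tilde\psi-\varphi)|+\min\Big(2,\frac{C\delta'}{|\varphi|}\Big)|\nabla\varphi| .
$$

Since $\varphi\ne0$ almost everywhere, the right side tends to zero in $L^1\cap L^2$ as $\delta'\to0$, uniformly in time. This proves (a) and (b) for small $\delta'$.

Finally, $\tilde\psi$ stays close to $\varphi$ in $L^2$ and in $C^1$, and the zeros of $\varphi$ are nondegenerate. A smooth phase factor changes neither zeros nor winding numbers. This proves (c). ∎

## 4 Conclusions

For the binary and dipolar GP models of Ref. [3], one Gaussian obstacle can approximately produce every state, and it can hold any finite vortex pattern. In a mixture, any nonzero mass imbalance lets it address the two species independently. The narrow, transient Kolmogorov range seen in the simulations can be made arbitrarily wide, accurate and long-lived. Compared with the controllability theorem of Ref. [13], Theorem 1 admits vortices and uses a single, moving control profile. It also covers harmonic confinement, nonlocal interactions and two species.

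These are existence results for Eq. (1). They give no bound on the required amplitude or rotation frequency, which may exceed the range where the quasi-2D model describes an experiment. The amplitude is allowed to change sign, so the constant-amplitude dynamics of Ref. [3] is not derived here. The exactly circular orbit also remains open. Lemma 2 fails there, because the Bessel function $J_0(k\rho)$ annihilates every $G_\vartheta$ whenever $J_0(kr_0)=0$.

The sustained states stay close to ordered, pinned vortex arrays, and no energy cascade is claimed for them. Since $S$ is arbitrary, Theorem 2 gives a rigorous form to the warning in Ref. [2]: under stirring, no width, accuracy or duration of a $k^{-5/3}$ range is enough by itself to demonstrate turbulence.
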